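\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}_\psi^F(\Omega)}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ps}{p_\sharp}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\diam}{diam}
\newcommand{\step}[1]{\par\medskip\noindent{\it #1}\quad}

\begin{document}

\title[Variational inequalities without the $\Delta_2$ condition]
{Variational inequalities for obstacle problems without the $\Delta_2$ condition: the sharp gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider obstacle problems for a convex integrand $F$ with $(p,q)$-growth, with no doubling
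condition and with arbitrary obstacle and boundary datum. Let $\ps$ be the Sobolev exponent of $p$
in dimension $n-1$. We prove that, if $q<\ps+1$, the stress $F'(Du)$ of a solution is locally
integrable and has nonpositive divergence, and we determine its optimal order of summability. For
every $q>\ps+1$ we construct a smooth, strongly convex integrand and a minimizer whose stress is not
integrable on any open set. In particular, the distributional Euler--Lagrange equation can fail for
scalar, convex, autonomous functionals. For isotropic integrands we show that no growth condition
is needed.
\end{abstract}

\maketitle

\section{Introduction}

In the theory of functionals with non-standard growth, which goes back to Marcellini
\cite{M89,M91}, even the passage from minimality to the first order condition is delicate. The
reason is that the summability of the energy density $F(Du)$ does not control the stress $F'(Du)$.
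For obstacle problems this passage was carried out by Eleuteri and Passarelli di Napoli \cite{EP},
for any gap between the growth and coercivity exponents, under a $\Delta_2$ condition on $F$. The
purpose of this paper is to find out what remains true when that condition is dropped and nothing is
required of the data in exchange.

Let $\Omega\subset\R^n$, $n\ge2$, be open and bounded, let $F:\R^n\to\R$ be convex, let
$u_0\in W^{1,p}(\Omega)$ with $1\le p<\infty$, and let $\psi:\Omega\to[-\infty,+\infty)$ be
measurable. We study the problem
\begin{equation}\label{P}
\min\Big\{\int_\Omega F(Dz)\,dx:\ z\in\K\Big\},
\end{equation}
where the convex set
\[
\K:=\big\{z\in u_0+W^{1,p}_0(\Omega):\ z\ge\psi\text{ a.e. in }\Omega,\ F(Dz)\in L^1(\Omega)\big\}
\]
is supposed to be nonempty. The choice $\psi\equiv-\infty$ gives the unconstrained problem. The
following hypotheses are in force only when explicitly mentioned:
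\begin{gather}
\ell|\xi|^p\le F(\xi)\le L(1+|\xi|^q),\qquad 1<p\le q<\infty,\tag{H1}\\
\nu|V_p(\xi)-V_p(\eta)|^2\le F(\xi)-F(\eta)-\langle F'(\eta),\xi-\eta\rangle,\tag{H2}\\
F(\lambda\xi)\le C(\lambda)F(\xi)\qquad\text{for all }\lambda>1.\tag{H3}
\end{gather}
Here $\ell,L,\nu>0$ and $V_p(\xi)=(1+|\xi|^2)^{(p-2)/4}\xi$. We write $F^*$ for the Fenchel
conjugate of $F$. According to \cite[Theorem 1.1]{EP}, if $F\in\mathcal C^1$ satisfies (H1)--(H3)
and $F(D\psi),F(Du_0)\in L^1(\Omega)$, then the solution $u$ of \eqref{P} and $\sigma=F'(Du)$ satisfy
\begin{equation}\label{global}
F^*(\sigma)\in L^1(\Omega),\qquad\langle\sigma,Du\rangle\in L^1(\Omega),\qquad
\dive\sigma\le0\ \text{ in }\mathcal D'(\Omega),
\end{equation}
and the variational inequality holds for those $z\in\K$ for which also $F(-Dz)\in L^1(\Omega)$.

Later, Koch and Kristensen \cite{KK} and Ricc\`o and Torricelli \cite{RT}, building on
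\cite{CKP15}, obtained \eqref{global} for superlinear integrands with no upper growth condition.
They replace (H3) by a hypothesis on the data: there must be an admissible function $g$ with
$F(sDg)\in L^1(\Omega)$ for some $s>1$. In the unconstrained scalar case, integrands of fast growth
are also treated in \cite{DM,BC,BCM,CC}, under assumptions on the boundary datum, on the
boundedness of $u$, or on the structure of $F$. Whether the Euler--Lagrange equation holds in
general is raised as an open question in \cite{CC}; see also the survey \cite{Ce}. Under (H1), for
general data and without (H3), one can differentiate the functional directly if $q\le p+1$.
Carozza, Kristensen and Passarelli di Napoli \cite{CKP14} proved the local version of
\eqref{global} for unconstrained, strongly convex problems when $q\le\frac{np}{n-1}$.

We first separate the variational inequality, which needs no hypothesis, from the question of
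summability. We call a measurable field $\sigma:\Omega\to\R^n$ a \emph{stress} of $u\in\K$ if
$\sigma\in\partial F(Du)$ a.e. and
\begin{equation}\label{VI}
\langle\sigma,Dz-Du\rangle\in L^1(\Omega),\qquad
\int_\Omega\langle\sigma,Dz-Du\rangle\,dx\ge0\qquad\text{for every }z\in\K.
\end{equation}
If $F\in\mathcal C^1$, then necessarily $\sigma=F'(Du)$.

\begin{theorem}\label{thmVI}
Let $F:\R^n\to\R$ be convex. A function $u\in\K$ solves \eqref{P} if and only if it has a stress.
If $F(sDg)\in L^1(\Omega)$ for some $g\in\K$ and $s>1$, then every stress $\sigma$ of $u$ is
integrable and satisfies \eqref{global}.
\end{theorem}

Under (H3) one can take $g=u$. Hence Theorem \ref{thmVI} contains \cite[Theorem 1.1]{EP}, without
(H1), (H2), differentiability, the assumptions on $\psi$ and $u_0$, or the restriction on $z$. For
$\mathcal C^1$ superlinear integrands its last assertion is known from \cite{KK}.

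Our main result concerns the case in which no such $g$ is available. Put
\[
\ps:=\frac{(n-1)p}{n-1-p}\quad\text{if }p<n-1,\qquad\qquad\ps:=+\infty\quad\text{if }p\ge n-1.
\]

\begin{theorem}\label{thmMain}
Let $F:\R^n\to\R$ be convex and satisfy {\rm(H1)} with
\begin{equation}\label{gap}
q<\ps+1 .
\end{equation}
Let $u$ solve \eqref{P}, let $\sigma$ be a stress of $u$, and set $\gamma:=\min\{q,\ps\}$. Then
\begin{equation}\label{summ}
F^*(\sigma),\ \langle\sigma,Du\rangle\in L^\theta_\loc(\Omega)\ \text{ for }0<\theta<\frac\gamma q,
\qquad\quad|\sigma|\in L^r_\loc(\Omega)\ \text{ for }0<r<\frac{\gamma}{q-1}.
\end{equation}
In particular $\sigma$ is locally integrable. Moreover,
\begin{equation}\label{div}
\dive\sigma\le0\quad\text{in }\mathcal D'(\Omega),
\end{equation}
with equality if $\psi\equiv-\infty$.

Suppose in addition that $q\le\ps$, and that every point of $\Omega$ has a neighbourhood $U$ such
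that
\begin{equation}\label{O}
\psi\le g\text{ a.e. in }U\quad\text{and}\quad F(sDg)\in L^1(U)
\qquad\text{for some }g\in W^{1,p}(U),\ s>1 .
\end{equation}
Then $F^*(\sigma),\langle\sigma,Du\rangle\in L^1_\loc(\Omega)$.
\end{theorem}

Condition \eqref{gap} is void when $p\ge n-1$, for instance in the plane. Condition \eqref{O} does
not involve the boundary datum, and it holds whenever $\psi$ is locally bounded above. The next
result shows that none of the thresholds in Theorem \ref{thmMain} can be raised, even for the
simplest obstacle.

\begin{theorem}\label{thmEx}
Let $1<p<n-1$, $q>\ps$ and $\Omega=(0,1)^n$. There exist an even integrand
$F\in\mathcal C^\infty(\R^n)$ satisfying {\rm(H1)} and {\rm(H2)}, and a nonnegative
$u_0\in W^{1,p}(\Omega)$ with $F(Du_0)\in L^1(\Omega)$, with the following properties. Problem
\eqref{P} has the same unique solution $u$ for $\psi\equiv0$ and for $\psi\equiv-\infty$, and on
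every nonempty open set $O\subset\Omega$ the field $\sigma=F'(Du)$ satisfies
\[
F^*(\sigma),\ \langle\sigma,Du\rangle\notin L^\theta(O)\ \text{ for }\theta>\frac{\ps}{q},
\qquad\quad|\sigma|\notin L^r(O)\ \text{ for }r>\frac{\ps}{q-1}.
\]
In particular $F^*(\sigma)$ is nowhere locally integrable, and so is $\sigma$ if $q>\ps+1$.
\end{theorem}

Thus, for $q>\ps+1$, the Euler--Lagrange equation may have no meaning in the sense of
distributions. We know of no earlier example of this for a scalar, real valued, convex and
autonomous integrand. As an illustration, let $n=4$ and $p=2$. The two gap conditions recalled above
read $q\le3$ and $q\le8/3$, whereas \eqref{div} holds for all $q<7$ and can fail for all $q>7$.

The obstruction is caused by anisotropy. In its absence the local conclusions hold for every rate of
growth, every obstacle and every boundary datum.

\begin{theorem}\label{thmIso}
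Let $F:\R^n\to\R$ be convex and suppose that
\begin{equation}\label{iso}
f(|\xi|)-\lambda\le F(\xi)\le f(\lambda|\xi|)+\lambda\qquad\text{for all }\xi\in\R^n,
\end{equation}
where $\lambda\ge1$ and $f:[0,\infty)\to[0,\infty)$ is convex with $f(0)=0$. If $u$ solves \eqref{P}
and $\sigma$ is a stress of $u$, then $|\sigma|$, $F^*(\sigma)$ and $\langle\sigma,Du\rangle$ belong
to $L^1_\loc(\Omega)$, and \eqref{div} holds.
\end{theorem}

\begin{remark}
Without (H3), only local conclusions can hold in this generality, however small the gap. Let
$F\in\mathcal C^1$ be convex, satisfy (H1), and have $F(2\xi)/F(\xi)$ unbounded as $|\xi|\to\infty$.
Then there are $\xi_k$ with $F(\xi_k)\ge1$ and $\langle F'(\xi_k),\xi_k\rangle\ge2^{nk}F(\xi_k)$.
Let $\Omega$ be a bounded union of disjoint balls with centres $x_k$ and measures $2^{-nk}/F(\xi_k)$,
and put $u(x)=\langle\xi_k,x-x_k\rangle$ on the $k$-th ball. By Jensen's inequality $u$ is a
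minimizer. Its energy is finite, but $\langle F'(Du),Du\rangle\notin L^1(\Omega)$.
\end{remark}

\begin{remark}
Some borderline cases remain open. We do not know whether \eqref{div} holds for $q=\ps+1$. Nor do we
know whether the endpoint exponents in \eqref{summ} are attained when $q>\ps$, or when both
\eqref{O} and \eqref{iso} fail.
\end{remark}

We close with a description of the methods. In contrast to \cite{CKP14,CKP15,EP,KK,RT}, we do not
approximate the integrand. We test \eqref{VI} with functions whose gradient is a pointwise convex
combination of $Du$ and of a better field; variations in this spirit occur in \cite{DM,BCM}. The
exponent $\ps$ enters through radial cut-off functions that vary only on well chosen spheres. This
device is taken from Bella and Sch\"affner \cite{BS} and from Hirsch and Sch\"affner \cite{HS}, who
identified $q\le\ps$ as the optimal condition for local boundedness of minimizers. It is enough for
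the last assertion of Theorem \ref{thmMain}. To go beyond $\ps$, and to allow arbitrary obstacles,
we use Lemma \ref{tents}, which is the main new tool. It covers the set where $u$ is large by tents
shaped according to the sublevel sets of $F$, and it shows that the long tents occupy little volume.
The example of Theorem \ref{thmEx} is made of long thin tubes. Its integrand grows fast in a single
direction, as in the examples of unbounded minimizers by Giaquinta \cite{Gi} and Marcellini
\cite{M91}, and it has in addition a sequence of smoothed corners.

\section{Notations and Preliminary Results}

The letters $c,C$ denote positive constants whose value may change at each occurrence. We write $B_r$
for the open ball of radius $r$ centred at the origin, $t_+=\max\{t,0\}$, and
\[
A:=B_3\setminus\overline B_2 .
\]
Replacing $u$ by $u(x_0+Rx)/R$, and transforming $\Omega$, $\psi$, $u_0$ accordingly, does not change
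$F$ and turns a stress $\sigma$ into the stress $\sigma(x_0+Rx)$. Therefore, to prove a local
summability statement, we may assume that $B_5\Subset\Omega$ and prove it on $B_1$.

\subsection{Convex duality and an energy inequality}

Pick $\zeta_0\in\partial F(0)$ and replace $F$ by $F-F(0)-\langle\zeta_0,\cdot\rangle$. The class
$\K$ and the solutions of \eqref{P} stay the same, a stress $\sigma$ becomes $\sigma-\zeta_0$, and
$F^*(\sigma)$ and $\langle\sigma,Du\rangle$ change by integrable functions. Hence, except in Section
\ref{secEx}, we assume that
\begin{equation}\label{norm}
F\ge0=F(0).
\end{equation}
In particular $F(t\xi)\le tF(\xi)$ for $0\le t\le1$. After this normalization (H1) gives
\begin{equation}\label{growth}
c|\xi|^p-C\le F(\xi)\le C(1+|\xi|^q),\qquad\text{and so}\qquad F^*(\zeta)\ge c|\zeta|^{q'}-C,
\end{equation}
where $q'=q/(q-1)$. Given a stress $\sigma$ of $u$, we put
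\[
e:=\langle\sigma,Du\rangle=F(Du)+F^*(\sigma).
\]
By \eqref{norm} and the definition $F^*(\zeta)=\sup_\xi(\langle\zeta,\xi\rangle-F(\xi))$,
\begin{equation}\label{ebound}
0\le F^*(\sigma)\le e,\qquad\qquad|\sigma|\le e+\max_{|\xi|\le1}F(\xi).
\end{equation}

\begin{lemma}\label{energy}
Let $\sigma$ be a stress of $u\in\K$, and let $z\in u+W^{1,p}_0(\Omega)$ satisfy $z\ge\psi$ and
\[
Dz=(1-\alpha)Du+\alpha Y\quad\text{a.e. in }\Omega,
\]
where $\alpha:\Omega\to[0,1]$ and $Y:\Omega\to\R^n$ are measurable. If $\alpha F(sY)\in L^1(\Omega)$
for some $s>1$, then $z\in\K$ and
\[
(s-1)\int_\Omega\alpha\,e\,dx\le\int_\Omega\alpha F(sY)\,dx .
\]
\end{lemma}

\begin{proof}
By convexity $0\le F(Dz)\le F(Du)+\alpha F(sY)$, so $z\in\K$. Since
$\langle\sigma,sY\rangle\le F(sY)+F^*(\sigma)\le F(sY)+e$, we have
\[
0\le(s-1)\alpha e\le\alpha F(sY)-s\langle\sigma,Dz-Du\rangle .
\]
Now integrate and use \eqref{VI}.
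\end{proof}

When applying this lemma we specify $Y$ only on $\{\alpha>0\}$.

\subsection{Radial cut-off functions}

For a measurable set $E\subset(2,3)$ with $|E|>0$, put
\[
\eta_E(x):=\frac{|E\cap(|x|,\infty)|}{|E|},\qquad\qquad A_E:=\{x:\ |x|\in E\}\subset A .
\]
The function $\eta_E$ is Lipschitz, equals $1$ on $B_2$, vanishes outside $B_3$, and
$D\eta_E=-|E|^{-1}\one_{A_E}\,x/|x|$ a.e. The following is a form of the slicing argument of
\cite{BS,HS}.

\begin{lemma}\label{spheres}
Let $1<p\le\gamma\le\ps$, $\gamma<\infty$, and $w\in W^{1,p}(A)$. Then $w\in L^\gamma(\partial B_r)$
for a.e. $r\in(2,3)$, and there is a set $E\subset(2,3)$ with $|E|\ge\frac12$ and
$\|w\|_{L^\gamma(A_E)}\le C(n,p,\gamma)\|w\|_{W^{1,p}(A)}$.
\end{lemma}

\begin{proof}
Fubini's theorem and the Sobolev inequality on $(n-1)$-dimensional spheres give
$\int_2^3\|w\|^p_{L^\gamma(\partial B_r)}\,dr\le C\|w\|^p_{W^{1,p}(A)}$. Let $E$ be the set of radii
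at which the integrand is at most twice the right hand side.
\end{proof}

\subsection{Covering by tents}

Without (H3), the function $F(8Du)$ need not be integrable. The next lemma majorizes $u$ at height
$h$, outside an exponentially small set, by functions for which this quantity is controlled with a
polynomial loss. Its proof is an anisotropic and one-sided variant of the classical telescoping
argument which compares capacity with Hausdorff content. We do not assume that $F$ is even.

\begin{lemma}\label{tents}
Let $F$ be convex and satisfy \eqref{norm} and \eqref{growth}. Let $p\le\gamma\le\ps$,
$\gamma<\infty$, and let $u\in W^{1,p}(B_5)$ with $F(Du)\in L^1(B_5)$. There are constants
$C_0,C\ge1$ with the following property. For every integer $N\ge1$ and every $h\ge C_0N^n$ there
exist a set $Z_h\subset B_3$ and finitely many Lipschitz functions $\tau_i:B_3\to[0,3h]$ such that,
with $Q_i:=\{\tau_i>0\}$,
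\begin{itemize}
\item[(a)] $|Z_h|\le C2^{-N/q}$, and if $x\in B_3\setminus Z_h$ and $u(x)>h$, then $\tau_i(x)\ge2h$
for some $i$;
\item[(b)] $\displaystyle\sum_i\int_{B_3}\big(F(8D\tau_i)+\tau_i^p\big)\,dx\le CN^n$;
\item[(c)] $\displaystyle\sum_{i:\ \diam Q_i\ge1}|Q_i|\le CN^{n+2\gamma}h^{-\gamma}$.
\end{itemize}
\end{lemma}

\begin{proof}
All constants below are independent of $N$ and $h$.

\step{Step 1. The shapes.}
For $k=0,\dots,N+1$ define
\begin{gather*}
s_k:=2^kh^p\ge1,\qquad K_k:=\{F\le s_k\},\qquad d_k(y):=\max_{\xi\in K_k}\langle\xi,y\rangle,\\
P_k:=\{y\in\R^n:\ |y|\le1,\ d_k(y)\le h\}.
\end{gather*}
By \eqref{norm} and \eqref{growth} we have $K_k\subset K_{k+1}\subset2K_k$ and
$cs_k^{1/q}|y|\le d_k(y)\le Cs_k^{1/p}|y|$. Since $hs_k^{-1/p}=2^{-k/p}\le1$, the convex bodies
$P_k$ satisfy
\begin{equation}\label{shapes}
\tfrac12P_k\subset P_{k+1}\subset P_k,\qquad\qquad
B_{chs_k^{-1/p}}\subset P_k\subset B_{Ch2^{-k/q}}.
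\end{equation}
If $F(\xi)>s_k$, then $s_k\xi/F(\xi)\in K_k$. Consequently
\begin{equation}\label{pair}
\langle\xi,y\rangle\le h\Big(1+\frac{F(\xi)}{s_k}\Big)\qquad\text{for all }\xi\in\R^n,\ y\in P_k .
\end{equation}

\step{Step 2. Telescoping.}
Let $\delta:=\frac1{8(N+2)}$, and let $X_0,\dots,X_{N+1}$ be independent random vectors, with $X_k$
uniformly distributed in $\delta P_k$. Put
\[
S_k:=X_k+\dots+X_{N+1},\qquad\qquad\bar u_k(x):=\mathbb E\,u(x-S_k)\quad\text{for }x\in B_3 .
\]
Let $k\le N$ and $0\le t\le1$. The vector $S_{k+1}+tX_k$ takes values in $(N+2)\delta P_k\subset P_k$.
As it contains the independent summand $X_{k+1}$, its law has a density bounded by
$|\delta P_{k+1}|^{-1}\le(2/\delta)^n|P_k|^{-1}$. Hence, by \eqref{pair},
\begin{align}
\bar u_{k+1}(x)-\bar u_k(x)&=\int_0^1\mathbb E\,\langle Du(x-S_{k+1}-tX_k),X_k\rangle\,dt\notag\\
&\le\delta h\Big(1+\frac{(2/\delta)^n}{s_k|P_k|}\int_{x-P_k}F(Du)\,dy\Big).\label{tele}
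\end{align}
The identity is clear for smooth $u$. It extends to $u\in W^{1,1}(B_5)$, for every $x\in B_3$,
because the densities involved are bounded.

Since $P_0\supset B_c$, we have $\bar u_0\le|\delta P_0|^{-1}\|u\|_{L^1(B_5)}\le CN^n\le h/4$,
provided $C_0$ is large enough. The last inclusion in \eqref{shapes} gives
$\|u-\bar u_{N+1}\|_{L^1(B_3)}\le Ch2^{-N/q}\|Du\|_{L^1(B_5)}$. Thus
\[
Z_h:=\{x\in B_3:\ u(x)-\bar u_{N+1}(x)>h/2\}
\]
has measure at most $C2^{-N/q}$.

For $x\in B_3$ and $0\le k\le N$, call the set $x-P_k$ \emph{heavy} if
\[
\int_{x-P_k}F(Du)\,dy>(\delta/2)^ns_k|P_k| .
\]
If $x\in B_3\setminus Z_h$ and $u(x)>h$, then $\bar u_{N+1}(x)-\bar u_0(x)>h/4>2(N+1)\delta h$. By
\eqref{tele}, one of the sets $x-P_k$ must then be heavy.

\step{Step 3. The tents.}
For $k=0,1,\dots,N$ in turn, select a maximal family of pairwise disjoint heavy sets of the form
$x-P_k$ which are disjoint from all sets selected before. We obtain finitely many disjoint sets
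$x_i-P_{k_i}\subset B_4$, and
\begin{equation}\label{content}
\sum_is_{k_i}|P_{k_i}|\le(2/\delta)^n\int_{B_4}F(Du)\,dx\le CN^n .
\end{equation}
Every heavy set $x-P_k$ meets some $x_i-P_{k_i}$ with $k_i\le k$, and then
$x\in x_i+P_{k_i}-P_{k_i}$. By Minkowski's classical inequality, a convex body $P\subset\R^n$ with
centroid $b$ satisfies $P-b\subset-n(P-b)$; see \cite{BF}. So, if $b_i$ is the centroid of $P_{k_i}$
and $y_i:=x_i+(n+1)b_i$, then $y_i-x\in(n+1)P_{k_i}$. Therefore the functions
\[
\tau_i(x):=\Big(3h-\frac{d_{k_i}(y_i-x)}{4n}\Big)_+,\qquad x\in B_3,
\]
satisfy (a).

For $x\in Q_i$ we have $d_{k_i}(y_i-x)<12nh$ and $|y_i-x|\le n+7\le12n$. Thus
\begin{equation}\label{supp}
Q_i\subset y_i-12nP_{k_i}.
\end{equation}
The gradient of the support function $d_k$ lies in $K_k$ a.e., and $4n\ge8$, so
$F(8D\tau_i)\le s_{k_i}\one_{Q_i}$. Also $\tau_i^p\le3^ps_{k_i}\one_{Q_i}$. Now (b) follows from
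\eqref{content} and \eqref{supp}.

Finally, suppose that $\diam Q_i\ge1$, and write $s=s_{k_i}$. By \eqref{supp} and \eqref{shapes},
the convex set $P_{k_i}$ has diameter at least $1/(12n)$ and contains a ball of radius $chs^{-1/p}$.
Hence $|P_{k_i}|\ge c(hs^{-1/p})^{n-1}$. Since $s|P_{k_i}|\le CN^n$ and $s\ge1$, we get
\[
h\le CN^{\frac n{n-1}}s^{\frac1p-\frac1{n-1}}\le CN^2s^{1/\gamma}.
\]
Thus $s_{k_i}\ge cN^{-2\gamma}h^\gamma$ for all such $i$, and (c) follows from \eqref{content} and
\eqref{supp}.
\end{proof}

\subsection{Majorants in the isotropic case}

For isotropic integrands both the exceptional set and the loss in Lemma \ref{tents} can be avoided.
The proof uses stopping cubes for local quantiles; related dyadic arguments appear in \cite{Le,We}.
For a cube $Q$ of side $l_Q$, we denote by $\kappa Q$ the concentric closed cube of side
$\kappa l_Q$.

\begin{lemma}\label{major}
For every $\Lambda\ge1$ there is $\kappa=\kappa(n,\Lambda)$ with the following property. Let
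$f:[0,\infty)\to[0,\infty)$ be convex with $f(0)=0$, let $Q_0$ be a cube, and let
$u\in W^{1,p}(Q_0)$ with $f(|Du|)\in L^1(Q_0)$. Then there is a nonnegative $v\in W^{1,p}(\R^n)$,
vanishing outside $\kappa Q_0$, such that $v\ge u$ a.e. in $Q_0$ and $f(\Lambda|Dv|)\in L^1(\R^n)$.
\end{lemma}

\begin{proof}
Replacing $f(t)$ by $f(t)+t^p$, we may assume that $f(t)\ge t^p$. For each dyadic subcube $Q$ of
$Q_0$ let
\[
m_Q:=\min\big\{t\in\R:\ |Q\cap\{u>t\}|\le2^{-n-1}|Q|\big\}.
\]
For $Q\ne Q_0$, let $m_Q^-$ be the maximum of $m_{Q'}$ over the dyadic cubes $Q'\supsetneq Q$, and
put $h_Q:=m_Q-m_Q^-$. List the cubes with $h_Q>0$ as $Q_1,Q_2,\dots$, in order of nonincreasing size.

Let $Q$ be one of them. The function $\min\{(u-m_Q^-)_+,h_Q\}$ vanishes on at least half of $Q$,
because $m_Q^-\ge m_{Q'}$ for the parent $Q'$ of $Q$. It equals $h_Q$ on a subset of $Q$ of measure
at least $2^{-n-1}|Q|$. With $E_Q:=Q\cap\{m_Q^-<u<m_Q\}$, the inequalities of Poincar\'e and Jensen
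give
\[
c_n\frac{h_Q}{l_Q}\le\frac1{|Q|}\int_{E_Q}|Du|\,dx,\qquad\qquad
|Q|\,f\Big(c_n\frac{h_Q}{l_Q}\Big)\le\int_{E_Q}f(|Du|)\,dx .
\]
The sets $E_{Q_j}$ are pairwise disjoint, since $Q_j\subsetneq Q_i$ implies $m_{Q_j}^-\ge m_{Q_i}$.

Let $\kappa:=\max\{4,8\Lambda/c_n\}$. Choose Lipschitz functions $0\le\zeta_j\le1$, equal to $1$ on
$\frac34\kappa Q_j$ and to $0$ outside $\kappa Q_j$, with $|D\zeta_j|\le8/(\kappa l_{Q_j})$. Put
$v_0:=(m_{Q_0})_+\zeta_0$ and $H:=\max\{|Dv_0|,\sup_{j\ge1}h_{Q_j}|D\zeta_j|\}$. Then
\[
\int_{\R^n}f(\Lambda H)\,dx\le\int_{\R^n}f(\Lambda|Dv_0|)\,dx+\kappa^n\int_{Q_0}f(|Du|)\,dx<\infty .
\]
Define recursively $v_j:=\max\{v_{j-1},m_{Q_j}^-+h_{Q_j}\zeta_j\}$ on $\kappa Q_j$, and
$v_j:=v_{j-1}$ elsewhere. Then $v_j\ge m_{Q_j}$ on $\frac34\kappa Q_j$ for all $j\ge0$.

Let $j\ge1$. The largest cube attaining the maximum that defines $m_{Q_j}^-$ is some $Q_i$ with
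$0\le i<j$, and $\kappa Q_j\subset\frac34\kappa Q_i$ because $\kappa\ge4$. Hence
$v_{j-1}\ge m_{Q_j}^-$ on $\kappa Q_j$, so $v_j=v_{j-1}$ on $\partial(\kappa Q_j)$. By induction,
$v_j$ is Lipschitz and $|Dv_j|\le H$ a.e. Since $H\in L^p(\R^n)$, the increasing limit $v$ of the
$v_j$ belongs to $W^{1,p}(\R^n)$, vanishes outside $\kappa Q_0$, and satisfies $|Dv|\le H$. Finally
$v(x)\ge\sup_{Q\ni x}m_Q\ge u(x)$ at every Lebesgue point $x\in Q_0$ of $u$.
\end{proof}

\section{Proof of Theorem \ref{thmVI}}

\begin{proof}[Proof of Theorem \ref{thmVI}]
If $u$ has a stress $\sigma$, then $u$ is a solution, because
$F(Dz)\ge F(Du)+\langle\sigma,Dz-Du\rangle$. Conversely, let $u$ be a solution, and let $\Sigma$ be
the set of measurable selections of $x\mapsto\partial F(Du(x))$. For $z\in\K$ and $\sigma\in\Sigma$
put
\[
J_z(\sigma):=\int_\Omega\langle\sigma,Dz-Du\rangle\,dx\in[-\infty,+\infty).
\]
This is well defined, since the integrand is bounded above by $F(Dz)-F(Du)\in L^1(\Omega)$. We must
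find $\sigma\in\Sigma$ such that $J_z(\sigma)\ge0$ for all $z\in\K$.

\step{Step 1. One competitor.}
This step is the usual monotonicity argument. Fix $z\in\K$. For $0<t\le1$ the functions
$t^{-1}\big(F(Du+t(Dz-Du))-F(Du)\big)$ are integrable and have nonnegative integral. As
$t\downarrow0$ they decrease to $\max_{\zeta\in\partial F(Du)}\langle\zeta,Dz-Du\rangle$. By
monotone convergence, this limit is integrable and has nonnegative integral. The maximum is attained
by a measurable selection, by the measurable maximum theorem \cite[Theorem 18.19]{AB}. Hence
$J_z(\sigma)\ge0$ for some $\sigma\in\Sigma$. If $F\in\mathcal C^1$, this already proves \eqref{VI}.

\step{Step 2. All competitors.}
Let $m(x):=\max\{|\zeta|:\zeta\in\partial F(Du(x))\}$. The set $\Sigma$ is convex, closed and bounded
in the Hilbert space $L^2(\Omega,(1+m)^{-2}dx;\R^n)$, so it is weakly compact. Each $J_z$ is concave
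and, by Fatou's lemma, upper semicontinuous on $\Sigma$; hence it is weakly upper semicontinuous.
It is therefore enough to treat finitely many competitors $z_1,\dots,z_k$. Consider
\[
\mathcal Y:=\{y\in\R^k:\ \text{there is }\sigma\in\Sigma\text{ with }y_i\le J_{z_i}(\sigma)
\text{ for all }i\}.
\]
This set is convex, closed, and bounded above in each coordinate. We have to show that
$0\in\mathcal Y$. If $\lambda_i>0$ and $\sum_i\lambda_i=1$, Step 1 applied to $\sum_i\lambda_iz_i$
gives $\sigma$ with $\sum_i\lambda_iJ_{z_i}(\sigma)\ge0$. So $\mathcal Y\ne\emptyset$, and
$\sup_{y\in\mathcal Y}\langle\lambda,y\rangle\ge0$ for every $\lambda$ with positive entries.

If $0\notin\mathcal Y$, separation gives $\lambda$ with
$\sup_{y\in\mathcal Y}\langle\lambda,y\rangle<0$. Its entries are nonnegative, since $\mathcal Y$ is
stable under decreasing the coordinates. As $\mathcal Y$ is bounded above, the strict inequality
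persists if we add a small positive number to each entry. This is a contradiction.

\step{Step 3. The validity of \eqref{global}.}
Let $g\in\K$ with $F(sDg)\in L^1(\Omega)$, $s>1$. Lemma \ref{energy} with $z=g$, $\alpha=1$ and
$Y=Dg$ gives $e\in L^1(\Omega)$. By \eqref{ebound}, $F^*(\sigma)$ and $|\sigma|$ are integrable as
well. For $0\le\varphi\in\mathcal C_0^\infty(\Omega)$ and $t>0$ we have
\begin{equation}\label{room}
F(Dg+tD\varphi)\le F(sDg)+F\Big(\frac{st}{s-1}D\varphi\Big),
\end{equation}
so $g+t\varphi\in\K$. We insert this function in \eqref{VI}, divide by $t$ and let $t\to\infty$. This
gives $\int_\Omega\langle\sigma,D\varphi\rangle\,dx\ge0$.
\end{proof}

\section{Proof of Theorem \ref{thmMain}}

\begin{proof}[Proof of Theorem \ref{thmMain}]
We assume that $B_5\Subset\Omega$. Note that $p\le\gamma\le\ps$ and, by \eqref{gap},
$q-1<\gamma\le q$. In Steps 1 and 2 we prove that
\begin{equation}\label{weak}
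|\{x\in B_1:\ e(x)>M^q\}|\le C(\log M)^CM^{-\gamma}\qquad\text{for all large }M .
\end{equation}
This gives $e\in L^\theta(B_1)$ for $\theta<\gamma/q$, and \eqref{summ} follows from \eqref{ebound}
and \eqref{growth}. Step 3 is devoted to \eqref{div}, and Step 4 to the last assertion.

Fix $\gamma_1\in(q-1,\gamma)$, and put
\[
m:=\frac{q^3\gamma}{\gamma-\gamma_1},\qquad\qquad N:=\lceil m\log_2M\rceil .
\]
We write $a\lesssim b$ if $a\le C(\log M)^Cb$ for all large $M$, with $C$ independent of $M$.

\step{Step 1. A comparison function.}
We apply Lemma \ref{tents} to the pairs $(u,F)$ and $(-u,F(-\,\cdot))$, with a common constant
$C_0$. Let $h_*$ be the least power of $2$ with $h_*\ge C_0N^n$. Then $h_*\lesssim1$, and we may
assume that $h_*\le M$. We use the lemma for every power $h$ of $2$ with $h_*\le h\le2^N$; there are
at most $N+1$ of them. The resulting functions are called \emph{upper tents} (for $u$) and
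\emph{lower tents} (for $-u$) \emph{of order $h$}.

Let $Z$ be the union of all the exceptional sets and of $B_3\cap\{|u|>2^N\}$. Let $Z'$ be the union
of those sets $\{\tau>0\}$ which have diameter at least $1$, where $\tau$ is a tent of either kind
and of order greater than $M$. By (a) and (c) of Lemma \ref{tents},
\begin{equation}\label{small}
|Z|\lesssim M^{-m/q}\le M^{-\gamma},\qquad\qquad|Z'|\lesssim M^{-\gamma}.
\end{equation}
Choosing $h$ with $h<|u(x)|\le2h$ in (a), we also obtain the following property.
\begin{itemize}
\item[$(*)$] If $x\in B_3\setminus Z$ and $|u(x)|>h_*$, there is a tent $\tau$ of order at least
$|u(x)|/2$ with $\tau(x)\ge|u(x)|$. It is an upper tent if $u(x)>0$, and a lower tent if $u(x)<0$.
\end{itemize}

Let $v^+$ be the maximum of the upper tents which have order at most $M$ or vanish identically on
$A$. Let $v^-$ be the maximum of the lower tents which have order greater than $M$ and do not vanish
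identically on $A$. The maximum of an empty family is $0$. On $B_3$ define
\[
v:=2h_*+v^+-v^-,\qquad\qquad w:=(v-u)_+ .
\]
By convexity $F(4Dv)\le F(8Dv^+)+F(-8Dv^-)$. So Lemma \ref{tents}(b) and \eqref{growth} give
\begin{equation}\label{vbound}
\int_{B_3}F(4Dv)\,dx\lesssim1,\qquad\qquad\|w\|_{W^{1,p}(B_3)}\lesssim1 .
\end{equation}
We claim that
\begin{equation}\label{twosides}
w\le7M\ \text{ on }A\setminus Z,\qquad\qquad w>0\ \text{ on }B_1\setminus(Z\cup Z').
\end{equation}
Let $x\in A\setminus Z$. Then $v^+(x)\le3M$. If $-u(x)>2M$, the tent given by $(*)$ is one of those
defining $v^-$, so $v^-(x)\ge-u(x)$. In all cases $-u(x)-v^-(x)\le2M$, and the first claim follows.

Now let $x\in B_1\setminus(Z\cup Z')$. Since $x\notin Z'$, a tent of order greater than $M$ which is
positive at $x$ vanishes identically on $A$. Hence $v^-(x)=0$, and every upper tent which is positive
at $x$ is one of those defining $v^+$. By $(*)$, either $u(x)\le h_*$ or $u(x)\le v^+(x)$. This
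proves the second claim.

\step{Step 2. The validity of \eqref{weak}.}
Let $E$ be the set given by Lemma \ref{spheres} for $w$, and let $\eta:=\eta_E$. Then
$|D\eta|\le2\cdot\one_{A_E}$ and $\int_{A_E}w^\gamma\,dx\lesssim1$. Put
\[
T:=M^q,\qquad\beta(t):=T\log\Big(1+\frac tT\Big),\qquad z:=u+\eta^q\beta(w),
\]
where $z=u$ outside $B_3$. Then $z\in u+W_0^{1,p}(\Omega)$, $z\ge u\ge\psi$, and
$Dz=(1-\alpha)Du+\alpha Y$ with
\[
\alpha=\eta^q\beta'(w)\one_{\{w>0\}}\in[0,1],\qquad\qquad
Y=Dv+q\,\frac{\beta(w)}{\beta'(w)}\,\frac{D\eta}{\eta}.
\]
By convexity and \eqref{growth}, on $B_3$ we have
\[
\alpha F(2Y)\le F(4Dv)+C+C\,\Gamma(w)\one_{A_E},\qquad\text{where }
\Gamma(t):=\beta(t)^q\Big(1+\frac tT\Big)^{q-1}.
\]
For $0\le t\le7M$ we have $\Gamma(t)\le Ct^q\le CM^{q-\gamma}t^\gamma$. For all $t\ge0$ we have
$\Gamma(t)\le CT^q(1+t)^{\gamma_1}$, because $\gamma_1>q-1$ and $T\ge1$. Hence \eqref{twosides},
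H\"older's inequality, \eqref{small} and the choice of $m$ yield
\[
\int_{A_E\setminus Z}\Gamma(w)\,dx\lesssim M^{q-\gamma},\qquad\qquad
\int_{A_E\cap Z}\Gamma(w)\,dx\lesssim M^{q^2}|Z|^{1-\gamma_1/\gamma}\lesssim1 .
\]
By \eqref{vbound} and Lemma \ref{energy} with $s=2$, we conclude that
\begin{equation}\label{alphae}
\int_{B_3}\alpha\,e\,dx\lesssim M^{q-\gamma}.
\end{equation}
By \eqref{twosides}, $\alpha\ge\frac12$ on $B_1$ outside the set $Z\cup Z'\cup\{w>T\}$. This set has
measure $\lesssim M^{-\gamma}$, by \eqref{small} and \eqref{vbound}. Now \eqref{weak} follows from
\eqref{alphae} and Chebyshev's inequality.

\step{Step 3. The validity of \eqref{div}.}
Since $\gamma>q-1$, we know from \eqref{summ} that $\sigma$ is locally integrable. The function
$u+\varphi$ may have infinite energy for smooth $\varphi$, so we argue through the flux
\[
\mathcal F(r):=\int_{\partial B_r}\Big\langle\sigma,\frac x{|x|}\Big\rangle\,d\mathcal H^{n-1}.
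\]
We claim that $\mathcal F\le0$ a.e. in $(2,3)$. Otherwise, by Lemma \ref{spheres}, there is a set
$E\subset(2,3)$ of positive measure on which $\mathcal F>0$ and $\|u\|_{L^\gamma(\partial B_r)}$ is
bounded. Let $\varphi:=\eta_E^q$. As $\eta_E>0$ a.e. on $A_E$, we have
\begin{equation}\label{wrong}
\int_\Omega\langle\sigma,D\varphi\rangle\,dx<0 .
\end{equation}
The function $b(t):=\int_t^\infty(1+|y|)^{-\gamma/(q-1)}\,dy$ is positive and bounded. For
$0<\varepsilon<1$ let $z:=u+(1+\varepsilon b(u))\varphi\ge\psi$. Then $Dz=(1-\alpha)Du+\alpha Y$ with
\[
\alpha=\varepsilon\varphi\,(1+|u|)^{-\gamma/(q-1)},\qquad\qquad
\alpha Y=(1+\varepsilon b(u))D\varphi .
\]
By \eqref{growth},
$\alpha F(2Y)\le C(\varepsilon,E)\big(1+(1+|u|)^\gamma\one_{A_E}\big)$, which is integrable. So
$z\in\K$ by Lemma \ref{energy}, and \eqref{VI} gives
\[
\int_\Omega(1+\varepsilon b(u))\langle\sigma,D\varphi\rangle\,dx\ge\int_\Omega\alpha\,e\,dx\ge0 .
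\]
Letting $\varepsilon\to0$, we contradict \eqref{wrong}. The claim is proved.

By translation and scaling, for every $x_0\in\Omega$ the outward flux $\mathcal F_{x_0}(r)$ of
$\sigma$ through the sphere $\{|x-x_0|=r\}$ is nonpositive for a.e.
$r<\frac12\operatorname{dist}(x_0,\partial\Omega)$. Let $\rho_\varepsilon(|x|)$ be a standard
mollifier with nonincreasing profile, and let $\sigma_\varepsilon$ be the corresponding
mollification of $\sigma$. If $\operatorname{dist}(x_0,\partial\Omega)>2\varepsilon$, then
\[
\dive\sigma_\varepsilon(x_0)=\int_0^\varepsilon|\rho_\varepsilon'(r)|\,\mathcal F_{x_0}(r)\,dr\le0 .
\]
Letting $\varepsilon\to0$ we obtain \eqref{div}. If $\psi\equiv-\infty$, the same result applies to
$-u$, $F(-\,\cdot)$ and $-\sigma$, so $\dive\sigma=0$.

\step{Step 4. The endpoint $\theta=1$.}
Let $q\le\ps$. After scaling we may assume that \eqref{O} holds with $U=B_5$. Let $E$ be given by
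Lemma \ref{spheres} for $w=g-u$ and $\gamma=q$, and let $\eta:=\eta_E$. The function
$z:=u+\eta^q(g-u)$ is a pointwise convex combination of $u$ and $g$, so $z\ge\psi$. Moreover
$Dz=(1-\alpha)Du+\alpha Y$, with $\alpha=\eta^q$ and $Y=Dg+q(g-u)D\eta/\eta$. For $1<s_1<s$,
convexity and \eqref{growth} give
\[
\alpha F(s_1Y)\le F(sDg)+C+C|g-u|^q\one_{A_E}\in L^1(B_3).
\]
By Lemma \ref{energy}, $e\in L^1(B_2)$. In view of \eqref{ebound}, the proof is complete.
\end{proof}

\section{Proof of Theorem \ref{thmEx}}\label{secEx}

\begin{proof}[Proof of Theorem \ref{thmEx}]
Write $x=(x',x_n)$ and $\Omega=\Omega'\times(0,1)$, where $\Omega'=(0,1)^{n-1}$. The boundary datum
will stretch a dense family of thin vertical tubes, each of them just beyond a smoothed corner of the
integrand.

\step{Step 1. The parameters.}
Let $(y_k)_{k\ge1}$ be a dense sequence in $\Omega'$, and put $M_0=r_0=1$. For $k\ge1$, given $M_k$,
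define $r_k$, $b_k$, $\delta_k$, $a_k$ by
\[
r_k^{n-1}=(4^kM_k)^{-\ps},\qquad b_k=2^{-k}r_k^{1-n},\qquad\delta_k=b_kM_k^{1-q},\qquad
a_k=M_k+\delta_k .
\]
The first relation is equivalent to
\begin{equation}\label{cap}
(M_k/r_k)^p\,r_k^{n-1}=4^{-kp}.
\end{equation}
Let $\omega_k$ and $2\omega_k$ be the balls in $\R^{n-1}$ with centre $y_k$ and radii $r_k$ and
$2r_k$. For fixed $k$, the number $b_k$ is a constant multiple of $M_k^{\ps}$, and $1<\ps<q$. We can
therefore choose $M_k$ inductively so large that $2\omega_k\subset\Omega'$ and
\begin{equation}\label{param}
M_k\ge\max\{2^{k^2},2M_{k-1}\},\qquad r_k\le4^{-k}r_{k-1},\qquad\delta_k\le M_k,\qquad
2M_k\sum_{j<k}M_j^{q-1}\le b_k .
\end{equation}
Since $M_k\ge2^{k^2}$, we have
\begin{equation}\label{blow}
M_k^{\,t}\,r_k^{n-1}\to\infty\qquad\text{for every }t>\ps .
\end{equation}

\step{Step 2. The integrand and the boundary datum.}
Fix a convex $\vartheta\in\mathcal C^\infty(\R)$ with $\vartheta=0$ on $(-\infty,0]$,
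$\vartheta'(\frac12)=\frac12$ and $\vartheta'=1$ on $[1,\infty)$. Put
\[
\Phi(t):=\sum_{k\ge1}b_k\,\vartheta\Big(\frac{|t|-M_k}{\delta_k}\Big),\qquad
G(\xi):=(1+|\xi|^2)^{p/2},\qquad F(\xi):=G(\xi)+\Phi(\xi_n).
\]
The sum is locally finite, so $\Phi$ is smooth, even and convex. Its $k$-th term vanishes for
$|t|\le M_k$ and has slope at most $b_k/\delta_k=M_k^{q-1}$, with equality for $t\ge a_k$. Since
$a_k\le2M_k\le M_{k+1}$, it follows from \eqref{param} that
\begin{equation}\label{Phi}
0\le\Phi(t)\le|t|\sum_{M_k\le|t|}M_k^{q-1}\le C|t|^q,\qquad\Phi(a_k)\le2b_k,\qquad
\Phi(4M_k)\ge M_k^q .
\end{equation}
Thus $F$ satisfies (H1). It satisfies (H2) because the model integrand $G$ does and $\Phi$ is convex.

Let $0\le\zeta_k\le1$ be a Lipschitz function on $\R^{n-1}$, equal to $1$ on $\omega_k$ and to $0$
outside $2\omega_k$, with $|D\zeta_k|\le1/r_k$. Define
\[
a(x'):=\sup_ka_k\zeta_k(x'),\qquad\qquad u_0(x):=x_n\,a(x').
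\]
By \eqref{cap}, $\|a_k\zeta_k\|_{W^{1,p}}\le C4^{-k}$. Hence $u_0\in W^{1,p}(\Omega)$, and
$|Du_0|\le C\sup_j(M_j/r_j)\one_{2\omega_j}(x')$. By \eqref{Phi},
$\int_{\Omega'}\Phi(a)\,dx'\le C\sum_kb_kr_k^{n-1}<\infty$, so $F(Du_0)\in L^1(\Omega)$. Moreover,
by \eqref{cap} and \eqref{param},
\begin{equation}\label{tube}
\int_{2\omega_k\times(0,1)}G(Du_0)\,dx\le Cr_k^{n-1}
+C\sum_{j<k}4^{-jp}\Big(\frac{r_k}{r_j}\Big)^{n-1}+C\sum_{j\ge k}4^{-jp}\le C4^{-k}.
\end{equation}
By the direct method and strict convexity, the unconstrained problem has a unique solution $u$.
Since $u_0\ge0$ and $F(0)=\min F$, the function $u_+$ is also a solution. Hence $u\ge0$, and $u$ is
the unique solution for $\psi\equiv0$ as well.

\step{Step 3. Comparison in one tube.}
Fix $k$, let $\rho(x):=6M_k\zeta_k(x')$, and put
\[
z:=u+\max\{-\rho,\min\{u_0-u,\rho\}\},\qquad\qquad
U_k:=\{|u-u_0|<\rho\}\subset2\omega_k\times(0,1).
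\]
Then $z-u\in W_0^{1,p}(\Omega)$. Almost everywhere in $U_k$ we have $Dz=Du_0$. Almost everywhere
outside $U_k$ we have $Dz=Du\pm D\rho$, and in particular $D_nz=D_nu$. Hence $z$ has finite energy,
and the minimality of $u$ gives
\[
\int_{U_k}\big(\Phi(D_nu)-\Phi(a)\big)\,dx\le\int_{U_k}G(Du_0)\,dx
+C\int_\Omega(1+|Du|+|D\rho|)^{p-1}|D\rho|\,dx\le C4^{-k}.
\]
Here we used \eqref{tube}, H\"older's inequality and $\|D\rho\|_{L^p}\le C4^{-k}$. For a.e. $x'$,
\[
\int_0^1\one_{U_k}\,(D_nu-a)\,dx_n=\int_0^1D_n(u-z)\,dx_n=0 .
\]
Set $R(t,a):=\Phi(t)-\Phi(a)-\Phi'(a)(t-a)\ge0$. As $a$ does not depend on $x_n$, integrating first
in $x_n$ we obtain
\begin{equation}\label{breg}
\int_{U_k}R(D_nu,a)\,dx=\int_{U_k}\big(\Phi(D_nu)-\Phi(a)\big)\,dx\le C4^{-k}.
\end{equation}

\step{Step 4. The stress is large in most of each tube.}
We claim that, as $k\to\infty$,
\begin{equation}\label{most}
\big|\{x\in\omega_k\times(0,1):\ D_nu(x)\le M_k+\delta_k/2\}\big|=o(r_k^{n-1}).
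\end{equation}
We split this set into three parts. First, let $\omega_k':=\omega_k\setminus\bigcup_{j>k}2\omega_j$.
By \eqref{param}, $|\omega_k\setminus\omega_k'|=o(r_k^{n-1})$, and $a=a_k$ on $\omega_k'$.

Second, for a.e. $x'\in\omega_k'$ we have $\rho=6M_k$ and $|u-u_0|\le\int_0^1|D_nu|\,dx_n+2M_k$ on
the segment $\{x'\}\times(0,1)$. If this segment is not contained in $U_k$, then
$\int_0^1|D_nu|\,dx_n\ge4M_k$. In that case $\int_0^1\Phi(D_nu)\,dx_n\ge M_k^q$, by Jensen's
inequality and \eqref{Phi}. Since $\Phi(D_nu)\in L^1(\Omega)$, it follows from \eqref{blow} that
\[
|(\omega_k'\times(0,1))\setminus U_k|\le CM_k^{-q}=o(r_k^{n-1}).
\]

Third, $R(\cdot,a_k)$ is nonincreasing on $(-\infty,a_k]$, and each term of $\Phi$ gives a
nonnegative contribution to $R$. Keeping only the $k$-th one, we find for $t\le M_k+\delta_k/2$ that
\[
R(t,a_k)\ge R(M_k+\delta_k/2,a_k)\ge b_k\int_{1/2}^1(1-\vartheta'(y))\,dy=c\,b_k .
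\]
By \eqref{breg}, the part of $U_k\cap(\omega_k'\times(0,1))$ where $D_nu\le M_k+\delta_k/2$ has
measure at most $C4^{-k}/b_k=C2^{-k}r_k^{n-1}$. This proves \eqref{most}.

Where $D_nu>M_k+\delta_k/2$, the last component of $\sigma=F'(Du)$ satisfies
$\sigma_n\ge\Phi'(D_nu)\ge\frac12M_k^{q-1}$. A nonempty open set $O\subset\Omega$ contains
$\omega_k\times I$ for a fixed open interval $I$ and infinitely many $k$. For large such $k$,
\eqref{most} gives
\[
\int_O|\sigma|^r\,dx\ge c\,M_k^{(q-1)r}\,r_k^{n-1}.
\]
By \eqref{blow}, the integral is infinite if $r>\ps/(q-1)$. The remaining assertions follow from
$\langle\sigma,Du\rangle\ge F^*(\sigma)\ge c|\sigma|^{q'}-C$.
\end{proof}

\section{Proof of Theorem \ref{thmIso}}

\begin{proof}[Proof of Theorem \ref{thmIso}]
Assume that $B_5\Subset\Omega$. By \eqref{iso}, $f(|Du|)\in L^1(\Omega)$. After the normalization
\eqref{norm} we have $F(\xi)\le f(\lambda|\xi|)+C(1+|\xi|)$. Let $\kappa$ be given by Lemma
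\ref{major} for $\Lambda=2\lambda$. Cover each of the sets $B_1$ and $A$ by finitely many cubes $Q$
which meet it and satisfy $\diam(\kappa Q)<\frac12$.

Apply Lemma \ref{major} to $u$ on the cubes covering $B_1$, and let $v^+$ be the maximum of the
resulting functions. Apply it to $-u$ on the cubes covering $A$, and define $v^-$ in the same way.
Then $v^+$ vanishes outside $B_{3/2}$, and $v^-$ vanishes in $B_{3/2}$. So $v:=v^+-v^-$ satisfies
\[
v\ge u\ \text{ a.e. in }B_1,\qquad v\le u\ \text{ a.e. in }A,\qquad F(2Dv)\in L^1(B_3).
\]
Let $z:=\max\{u,v\}$ in $B_3$ and $z:=u$ elsewhere. Lemma \ref{energy} applies with
$\alpha=\one_{B_3\cap\{v\ge u\}}$, $Y=Dv$ and $s=2$. It gives $z\in\K$ and $e\in L^1(B_1)$. By
\eqref{ebound}, $F^*(\sigma)$ and $|\sigma|$ belong to $L^1(B_1)$ too.

Finally, let $0\le\varphi\in\mathcal C_0^\infty(B_1)$. Since $z=v$ in $B_1$, inequality \eqref{room}
with $g=v$ and $s=2$ shows that $z+t\varphi\in\K$ for all $t>0$. We insert this function in
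\eqref{VI}, divide by $t$ and let $t\to\infty$, to get
$\int_\Omega\langle\sigma,D\varphi\rangle\,dx\ge0$. A partition of unity yields \eqref{div}.
\end{proof}

\end{document}
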